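\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theon}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\bF{{\mathbb F}}
\def\fS{{\mathfrak S}}
\def\cM{{\mathcal M}}
\def\rH{{\mathrm H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[A parity obstruction on the Segre cubic]
{A parity obstruction to linearizability on the Segre cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Cheltsov, Tschinkel and
Zhang, of linearizable and stably linearizable actions on the Segre cubic.
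One congruence modulo $2$ accounts for all nonlinearizable actions.
We also prove their nonlinearizability theorem for the Burkhardt quartic
without computer calculations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Fix an algebraically closed field $k$ of characteristic zero. A basic question
about an action of a finite group $G$ on a rational variety is whether it is
birational to a linear action, possibly after stabilization. Cheltsov,
Tschinkel and Zhang \cite{CTZ} considered this question for two classical
threefolds in the hyperplane $x_1+\dots+x_6=0$ of $\bP^5$, the
{\em Segre cubic} and the {\em Burkhardt quartic}:
$$
X_3=\Big\{\sum_i x_i^3=0\Big\},\qquad
X_4=\Big\{\sum_{i<j<l<m}x_ix_jx_lx_m=0\Big\}.
$$
Their automorphism groups are $\fS_6$ and $\mathsf{PSp}_4(\bF_3)$. We write
$\fS_5'\subset\fS_6$ for a {\em nonstandard} $\fS_5$, i.e., one that is
transitive on the coordinates.

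Our purpose is to give an elementary proof of the main classification theorem
of \cite{CTZ}.

\begin{theon}[{\cite[Theorem 1]{CTZ}}]
\label{theo:segre}
For a subgroup $G\subseteq\Aut(X_3)$, the following are equivalent:
\begin{itemize}
\item[(i)] the $G$-action on $X_3$ is linearizable;
\item[(ii)] the $G$-action on $X_3$ is stably linearizable;
\item[(iii)] at least one of these holds:
\begin{itemize}
\item[(a)] some node of $X_3$ is fixed by $G$;
\item[(b)] $G$ is conjugate to a subgroup of $\fS_5'$;
\item[(c)] $G\simeq C_2^2$ preserves three planes of $X_3$ and has five
orbits of length $2$ on the nodes.
\end{itemize}
\end{itemize}
\end{theon}

The hard implication is (ii)$\Rightarrow$(iii). The proof in \cite{CTZ} sorts
the conjugacy classes of subgroups of $\fS_6$, passes to a toric intersection of
two quadrics, and identifies three minimal groups, $C_2^2$, $C_2\times C_4$ and
$C_2^3$, in Kunyavskii's classification of three-dimensional tori \cite{Kun}.
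For the last two, first cohomology gives no obstruction, and the argument rests
on Kunyavskii's theorem that the corresponding Picard modules are not stably
permutation; see \cite{HY} for a computer-assisted treatment. The later work of
Hassett, Tschinkel and Zhang \cite{HTZ} on $\overline{\cM}_{0,n}$ also
approaches nonlinearizability through cohomology and toric models.

We use neither tori nor a list of subgroups. For a $G$-lattice $M$, let $b(M)$
be the $\bF_2$-dimension of $M^G$ modulo $2M^G$ and transfers from subgroups of
even index. The proof has three steps:
\begin{itemize}
\item If $M$ is stably permutation, then $b(M)\equiv\rk M \pmod 2$.
\item If (a) and (b) fail, then $b$ takes the same value on the Picard group
of the standard resolution of $X_3$, which has rank $16$, and on the lattice
$Q\subset\bZ^6$ of vectors with even coordinate sum.
\item If (c) fails as well, then $b(Q)$ is $1$ or $3$.
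\end{itemize}
The ingredients have precedents. For a $2$-group, $b(M)$ is the dimension of the
Brauer quotient of modular representation theory \cite{Broue}; such quotients
are applied to a different problem on tori in \cite{Singh}. Additive numerical
invariants are an established test for stably permutation modules \cite{HY}.
The relation between the Picard group and $Q$ appears in
\cite[Section 2]{HTZ}, and is reproved below. What appears to be new is that a
single parity count decides all cases.

As a supplement, we shorten the proof of the second theorem of \cite{CTZ}.

\begin{theon}[{\cite[Theorem 2]{CTZ}}]
\label{theo:burk}
Let $G\subseteq\Aut(X_4)$, and let $\widetilde X_4$ be the blowup of the nodes
of $X_4$. Each of the following prevents linearizability of the $G$-action:
\begin{enumerate}
\item $\rk\Cl(X_4)^G=1$;
\item a transposition of two coordinates belongs to $G$;
\item $\rH^1(G',\Pic(\widetilde X_4))\neq0$ for some $G'\subseteq G$.
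\end{enumerate}
\end{theon}

Here we keep the strategy of \cite{CTZ}. The gain is in case (1), where we
remove a computer search through sets of nodes and a separate analysis of
twisted cubics. We do not revisit the explicit linearizations on $X_4$ given in
\cite[Theorem 3]{CTZ}.

Section~\ref{sect:back} collects the classical facts that we quote.
Theorem~\ref{theo:segre} is proved in Sections~\ref{sect:parity}
and~\ref{sect:segre}. Sections~\ref{sect:burk} and~\ref{sect:rigid} concern only
Theorem~\ref{theo:burk}.

\section{Background}
\label{sect:back}

\subsection*{Linearizability}
A $G$-variety $Y$ is {\em linearizable} if it is $G$-birational to $\bP(V)$ for
a linear representation $V$ of $G$. It is {\em stably linearizable} if some
$Y\times\bP^m$ is linearizable, where $G$ acts trivially on $\bP^m$.

\subsection*{Obstructions}
A {\em $G$-lattice} is a $G$-module that is free of finite rank over $\bZ$. A
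{\em permutation lattice} is one of the form $\bZ[S]$, for a finite $G$-set $S$.
By Shapiro's lemma,
\begin{equation}
\label{eqn:shapiro}
\rH^1(H,\bZ[S])=0\quad\text{for all }H\subseteq G.
\end{equation}
It is well known that if a smooth projective $G$-variety $Y$ is stably
linearizable, then $\Pic(Y)$ is {\em stably permutation}: there are finite
$G$-sets $S,S'$ with
\begin{equation}
\label{eqn:SP}
\Pic(Y)\oplus\bZ[S]\simeq\bZ[S'].
\end{equation}
Indeed, equivariant resolution gives a smooth projective $W$ with equivariant
birational morphisms to $Y\times\bP^m$ and to $\bP(V)$. For each of them,
$\Pic(W)$ is the direct sum of the Picard group of the target and the
permutation lattice on the exceptional prime divisors.

\subsection*{Segre cubic}
Put $I=\{1,\dots,6\}$, and let $N$ be the set of the ten partitions of $I$ into
two triples. We use the following classical description; see
\cite[Section 2]{Dol}, \cite[Section 2.1]{HMSV} and \cite{Kap}.
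\begin{itemize}
\item[(S1)] The blowup $\widetilde X_3$ of the ten nodes of $X_3$ is the moduli
space $\overline{\cM}_{0,6}$ of stable rational curves with marked points
$p_i$, $i\in I$. Permutations of the marked points and of the coordinates
correspond via an outer automorphism of $\fS_6$.
\item[(S2)] The boundary divisors $D_\nu$, $\nu\in N$, are the exceptional
divisors over the nodes. The other boundary divisors $D_{ij}$, indexed by pairs
in $I$, are the strict transforms of the fifteen planes of $X_3$.
\item[(S3)] $\widetilde X_3$ is the blowup of $\bP^3$ in five general points
$q_1,\dots,q_5$, followed by the blowup of the ten lines joining them. The
divisor over $q_i$ is $D_{i6}$, and those over the lines are the $D_\nu$. For
$i,j\le5$, the divisor $D_{ij}$ is the strict transform of the plane through the
three points other than $q_i,q_j$.
\end{itemize}
From now on, {\em we write automorphisms of $X_3$ as permutations of $I$}. Thus
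condition (a) says that $G$ has a fixed point in $N$, and condition (b) says
that $G$ has a fixed point in $I$.

\subsection*{Burkhardt quartic}
We need two facts, see \cite{Baker} or \cite[Chapter 5]{Hunt}.
\begin{itemize}
\item[(B1)] The singular locus of $X_4$ consists of $45$ nodes. There are $40$
planes on $X_4$, eight through each node, and their sum $J$ belongs to
$|-10K_{X_4}|$.
\item[(B2)] Every node is the center of a reflection preserving $X_4$. A
{\em reflection} is an involution of $\bP^4$ whose fixed locus consists of a
hyperplane, the {\em mirror}, and a point outside it, the {\em center}.
\end{itemize}

\section{The parity obstruction}
\label{sect:parity}

Let $M$ be a $G$-lattice. For $H\subseteq G$ we have the transfer
$$
\tr_H\colon M^H\to M^G,\qquad m\mapsto\sum_{g\in G/H}gm.
$$
Define
$$
T(M):=2M^G+\sum_{[G:H]\text{ even}}\tr_H(M^H),\qquad
b(M):=\dim_{\bF_2}M^G/T(M).
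$$
The number $b$ is additive in direct sums. For $v\in\bZ[S]$, let $\deg v$ be the
sum of its coordinates, so that
\begin{equation}
\label{eqn:deg}
\deg\tr_H(v)=[G:H]\deg v\quad\text{for }v\in\bZ[S]^H.
\end{equation}
For an orbit $O\subseteq S$, let $s_O\in\bZ[S]$ be the sum of its elements.

\begin{lemm}
\label{lemm:perm}
The number of orbits of odd length in $S$ equals $b(\bZ[S])$. In particular,
$b(\bZ[S])\equiv|S|\pmod2$.
\end{lemm}

\begin{proof}
We may assume that $S=O$ is one orbit, so that $s_O$ generates the invariants.
If $|O|$ is even, then $s_O\in T(\bZ[O])$, as it is the transfer of a point of
$O$ from its stabilizer. If $|O|$ is odd, then $s_O\notin T(\bZ[O])$, since all
elements of $T(\bZ[O])$ have even degree, by \eqref{eqn:deg}.
\end{proof}

\begin{prop}
\label{prop:parity}
If a smooth projective $G$-variety $Y$ is stably linearizable, then
$$
b(\Pic(Y))\equiv\rk\Pic(Y)\pmod 2.
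$$
\end{prop}

\begin{proof}
Apply the additive function $b-\rk$ to \eqref{eqn:SP}, and use
Lemma~\ref{lemm:perm}.
\end{proof}

\begin{lemm}
\label{lemm:quot}
Let $0\to\bZ[S]\to M\to M'\to0$ be an exact sequence of $G$-lattices. If all
orbits in $S$ have even length, then $b(M)=b(M')$.
\end{lemm}

\begin{proof}
By \eqref{eqn:shapiro}, the map $M^H\to (M')^H$ is onto for every $H$. Hence
$M^G$ maps onto $(M')^G$, and $T(M)$ onto $T(M')$. The kernel of the first map
is $\bZ[S]^G$. By Lemma~\ref{lemm:perm} it equals $T(\bZ[S])$, so it lies in
$T(M)$.
\end{proof}

\section{Geometry of the Segre cubic}
\label{sect:segre}

Let $e_1,\dots,e_6$ be the standard basis of $\bZ[I]$, and put
$$
Q:=\{v\in\bZ[I] : \deg v\text{ is even}\},\qquad
\Gamma:=\langle(12),(34)(56)\rangle.
$$

\begin{lemm}
\label{lemm:pic}
There is an exact sequence of $\fS_6$-lattices
$$
0\to\bZ[N]\to\Pic(\widetilde X_3)\stackrel{\varphi}{\longrightarrow}Q\to0.
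$$
In particular, $\rk\Pic(\widetilde X_3)=16$.
\end{lemm}

\begin{proof}
By (S3), the classes $D_\nu$, $D_{i6}$ and the pullback $h$ of a plane in
$\bP^3$ form a basis of $\Pic(\widetilde X_3)$. Set
$$
\varphi(D_\nu)=0,\qquad \varphi(D_{i6})=e_i+e_6,\qquad
\varphi(h)=e_1+\dots+e_5+3e_6.
$$
If $\{i,j,l,m,n\}=\{1,\dots,5\}$, then $D_{ij}=h-D_{l6}-D_{m6}-D_{n6}$ modulo
the $D_\nu$. So the boundary divisors generate the Picard group, and
$\varphi(D_{ij})=e_i+e_j$ for all pairs in $I$. It follows that $\varphi$ is
equivariant, with image $Q$. The induced surjection
$\Pic(\widetilde X_3)/\bZ[N]\to Q$ is bijective, as both groups are free of
rank $6$.
\end{proof}

The next lemma uses the affine structure on $I\sqcup N$ familiar from the
sixteen theta characteristics of a curve of genus $2$.

\begin{lemm}
\label{lemm:even}
If $G$ has no fixed point in $I\sqcup N$, then all its orbits in $I\sqcup N$
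have even length.
\end{lemm}

\begin{proof}
Identify $I\sqcup N$ with the set of partitions of $I$ into two subsets of odd
size, i.e., with the vectors of odd weight in
$\bF_2^6/\langle(1,\dots,1)\rangle$. The sum of an orbit of odd length is an
invariant vector of odd weight.
\end{proof}

\begin{lemm}
\label{lemm:Q}
Suppose that all $G$-orbits in $I$ have even length, and that $G$ is not
conjugate to a subgroup of $\Gamma$. Then $b(Q)$ is odd.
\end{lemm}

\begin{proof}
The orbit sums $s_O$ form a basis of $Q^G$. By \eqref{eqn:deg}, the degree of
every element of $T(Q)$ is divisible by $4$. Hence $s_O\notin T(Q)$ when $|O|$
is $2$ or $6$. There are three possibilities for the orbit lengths.

\smallskip\noindent
{\bf Case $6$.} Here $Q^G=\bZ s_I$, and $b(Q)=1$.

\smallskip\noindent
{\bf Case $4+2$.} Let $O$ be the orbit of length $4$. Among the six pairs in
$O$ there is a $G$-orbit $\Omega$ whose length is not divisible by $4$. By
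invariance,
$$
\sum_{\{i,j\}\in\Omega}(e_i+e_j)=d\,s_O
$$
for an integer $d$. Taking degrees gives $|\Omega|=2d$, so $d$ is odd. The left
side is the transfer of one $e_i+e_j\in Q$ from its stabilizer, which has index
$2d$. Thus $s_O\in T(Q)$, and $b(Q)=1$.

\smallskip\noindent
{\bf Case $2+2+2$.} Now $G$ is a $2$-group. Let $G_1,G_2,G_3$ be the kernels of
its actions on the orbits $O_1,O_2,O_3$. They have index $2$. They are pairwise
distinct, since otherwise $G$ is conjugate to a subgroup of $\Gamma$.

Let $H$ have even index, let $v\in Q^H$, and let $a_i$ be the sum of the two
coordinates of $v$ in $O_i$. Then
$$
\tr_H(v)=\frac{[G:H]}{2}\,(a_1s_{O_1}+a_2s_{O_2}+a_3s_{O_3}).
$$
Suppose that this is not in $2Q^G$. Then $[G:H]=2$ and some $a_i$ is odd. As
$\deg v$ is even, a second $a_j$ is odd. An odd sum forces the two coordinates
to differ, so $H$ fixes $O_i$ and $O_j$ pointwise. This gives $G_i=H=G_j$, a
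contradiction. Hence $T(Q)=2Q^G$, and $b(Q)=3$.
\end{proof}

It remains to match $\Gamma$ with condition (c).

\begin{lemm}
\label{lemm:gamma}
Suppose that $G$ has no fixed point in $I\sqcup N$. Then $G$ satisfies {\rm(c)}
if and only if it is conjugate to a subgroup of $\Gamma$.
\end{lemm}

\begin{proof}
Each involution in $\Gamma$ fixes a node, and each node is fixed by one of them:
$(12)$ fixes the four nodes having $1,2$ in one triple, $(34)(56)$ fixes
$134|256$ and $156|234$, and $(12)(34)(56)$ fixes the other four. So if
$G\subseteq\Gamma$, then $G=\Gamma$ and all orbits in $N$ have length $2$. The
invariant planes are those labeled $12$, $34$ and $56$.

Conversely, assume (c). The three invariant pairs are orbits, so we may take
them to be $12$, $34$, $56$. Then $G$ has index $2$ in
$\langle(12),(34),(56)\rangle$ and fixes no point of $I$. Up to conjugation, it
is $\Gamma$ or $\langle(12)(34),(12)(56)\rangle$. Under the latter group, the
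node $135|246$ has an orbit of length $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:segre}]
The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Suppose that (a), (b) and (c) all fail. By
Lemma~\ref{lemm:even}, all orbits in $I$ and in $N$ have even length. By
Lemma~\ref{lemm:gamma}, $G$ is not conjugate to a subgroup of $\Gamma$.
Lemmas~\ref{lemm:quot}, \ref{lemm:pic} and~\ref{lemm:Q} now show that
$$
b(\Pic(\widetilde X_3))=b(Q)
$$
is odd, whereas $\rk\Pic(\widetilde X_3)=16$. By
Proposition~\ref{prop:parity}, the action is not stably linearizable.

(iii)$\Rightarrow$(i). We use the constructions of \cite{CTZ}, the last two
written in moduli coordinates. Write $X_3\subset\bP(V)$, with $V$ a
five-dimensional representation of $\fS_6$. In case (a), the fixed node is an
invariant line $L\subset V$, and the projection $X_3\dashrightarrow\bP(V/L)$ is
birational.

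In case (b), we may assume that $G$ fixes $6\in I$. Put $p_6=\infty$. The other
five points are then defined up to translation and scaling, so $X_3$ is
$G$-birational to $\bP\big(k^5/k(1,\dots,1)\big)$.

In the remaining case, we may assume $G\subseteq\Gamma$, by
Lemma~\ref{lemm:gamma}. Put $p_1=0$ and $p_2=\infty$. Then $k(X_3)=k(u,v,w)$,
where
$$
u=p_3/p_5,\qquad v=p_4/p_6,\qquad w=p_3/p_4.
$$
The generators $(12)$ and $(34)(56)$ send $(u,v,w)$ to
$(u^{-1},v^{-1},w^{-1})$ and $(v,u,w^{-1})$. After the substitution
$t'=(1-t)/(1+t)$ in each variable, they send $(u',v',w')$ to $(-u',-v',-w')$
and $(v',u',-w')$. This action is linear.
\end{proof}

\section{Geometry of the Burkhardt quartic}
\label{sect:burk}

The following statement involves no group. It is proved in
Section~\ref{sect:rigid}.

\begin{prop}
\label{prop:can}
For every mobile linear system $\cM\subseteq|-nK_{X_4}|$, with $n\ge1$, the pair
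$(X_4,\frac1n\cM)$ is canonical.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:burk}]
(1) Suppose that $\rk\Cl(X_4)^G=1$. By the equivariant Noether--Fano inequality
\cite[Theorem 3.3.1]{CS}, a nonbiregular $G$-birational map from $X_4$ to a
$G$-Mori fiber space, such as $\bP^3$, gives a mobile system
$\cM\subseteq|-nK_{X_4}|$ for which $(X_4,\frac1n\cM)$ is not canonical.
Proposition~\ref{prop:can} excludes this. So $X_4$ is $G$-birationally
super-rigid, and not linearizable.

(2) Let $\iota\in G$ exchange $x_1$ and $x_2$. The equation of $X_4$ is even in
$t=x_1-x_2$. Hence the $\iota$-fixed quartic surface $F=X_4\cap\{t=0\}$ is
singular only at nodes of $X_4$, and has ordinary double points there. It is
therefore birational to a K3 surface. Given an equivariant birational map to
$\bP^3$, consider the center on $\bP^3$ of the valuation defined by $F$. If this
is a divisor, it is pointwise fixed by $\iota$, so it is a plane, and $F$ is
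rational. Otherwise $F$ is birationally ruled, as is every exceptional divisor
over a smooth variety \cite[Theorem VI.1.2]{Kol}. Neither is possible for a K3
surface.

(3) This follows from \eqref{eqn:shapiro} and \eqref{eqn:SP}.
\end{proof}

\section{Equivariant birational rigidity}
\label{sect:rigid}

We now prove Proposition~\ref{prop:can}; we may assume $k=\mathbb C$. Let
$f\colon\widetilde X_4\to X_4$ be the blowup of the nodes, $E_x$ the exceptional
quadric over a node $x$, and $E=\sum_xE_x$. Tildes denote strict transforms. As
in \cite[Section 8]{CTZ}, we test $\cM$ against lines in the planes of $X_4$ and
use the divisor $J$. The additional observation is that the test also works over
the nodes.

\begin{lemm}
\label{lemm:plane}
Let $\Pi\subset X_4$ be a plane.
\begin{enumerate}
\item For every node $x\in\Pi$, we have $\mult_{E_x}(f^*\cM)\le n$.
\item If $C\subset X_4$ is an irreducible curve with $\mult_C(\cM)>n$, then
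$\widetilde C\cap\widetilde\Pi=\emptyset$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $x\in\Pi$. If $X_4$ is smooth at $x$, put $X'=X_4$. If $x$ is a node, let
$X'\to X_4$ be the small resolution at $x$, possibly nonprojective, obtained by
blowing up $x$ and contracting $E_x$ along the ruling that contains the line
$\widetilde\Pi\cap E_x$. In both cases the strict transform $\Pi'\subset X'$
maps isomorphically to $\Pi$, and the pullback $\cM'$ of $\cM$ is mobile.

Let $x'\in\Pi'$ be the point over $x$; it is a smooth point of $X'$. A general
line in $\Pi'$ through $x'$ is not in the base locus of $\cM'$, and has
intersection number $n$ with $\cM'$. Thus $\mult_{x'}(\cM')\le n$, and $\cM'$
has multiplicity at most $n$ along every curve through $x'$.

For (1), take the exceptional curve of $X'\to X_4$, whose blowup is $E_x$. For
(2), note that if $\widetilde C$ meets $\widetilde\Pi$ over $x$, then the strict
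transform of $C$ on $X'$ contains $x'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:can}]
Let $Z$ be a center of noncanonical singularities of $(X_4,\frac1n\cM)$, and let
$M_1,M_2\in\cM$ be general. The standard local inequalities are:
\begin{itemize}
\item if $Z$ is a smooth point, then $\mult_Z(M_1\cdot M_2)>4n^2$
\cite[Corollary 3.4]{Corti};
\item if $Z$ is a node $x$, then $\mult_{E_x}(f^*\cM)>n$
\cite[Theorem 3.10]{Corti};
\item if $Z$ is a curve, then $\mult_Z(\cM)>n$.
\end{itemize}
The cycle $M_1\cdot M_2$ has degree $4n^2$, which excludes the first case.
Lemma~\ref{lemm:plane}(1) excludes the second. In the third, $Z$ occurs in
$M_1\cdot M_2$ with multiplicity greater than $n^2$, so $d:=\deg Z\le3$.

By (B1), the divisor $\widetilde J$ cuts eight lines on each quadric $E_x$, so
$\widetilde J=f^*J-4E$. Lemma~\ref{lemm:plane}(2) gives
$$
0=\widetilde J\cdot\widetilde Z=10d-4E\cdot\widetilde Z.
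$$
Hence $d=2$, and $Z$ is a smooth conic through five nodes.

The plane $\Lambda$ spanned by $Z$ is not contained in $X_4$, again by
Lemma~\ref{lemm:plane}(2). The quartic curve $\Lambda\cap X_4$ is singular at
the five nodes, so the conic residual to $Z$ contains them, and equals $Z$. Thus
$\Lambda\cap X_4=Z$ as sets.

Let $x\in Z$ be a node and $\rho$ the reflection with center $x$ given by (B2).
For $y\in Z\setminus\{x\}$, the line through $x$ and $y$ is $\rho$-invariant and
meets $X_4$ only in $x$ and $y$. So $\rho(y)=y$. It follows that the mirror of
$\rho$ contains $Z$, and hence the center $x$. This is a contradiction.
\end{proof}

\end{document}
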